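# Optimal Alphabet Sizes for Curve Decoding of Random Linear Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear code is $(\ell,\delta,a,b)$-curve-decodable if, whenever $a$ points of a degree-$\ell$ curve are $\delta$-close to codewords, some $b$ of those codewords also lie on a degree-$\ell$ curve. Goyal, Guruswami, Sun and Wootters recently proved this for random linear codes and random LDPC codes of rate $R$ at radius $\delta=1-R-\eta$. They obtain $b=O(\ell/\eta)$ and $a=O(\ell^2/\eta^3)$ over alphabets of size $\exp(O((\ell+\log(1/\eta))/\eta))$.

We reduce the alphabet size to $q=\ell^{O(1)}2^{O(1/\eta)}$ and, at the same time, reduce $a$ to $O(\ell/\eta^2)$. For fixed $\delta$, both $\log q$ and $a$ are then within constant factors of the best possible for any linear code. The main tool is a count of agreement sets with low-degree polynomials in which the degree does not enter the exponent.

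We also strengthen the containment halves of the same authors' two local equivalence theorems. For subspace design codes we remove the nesting hypothesis. For random Reed–Solomon codes we improve the exponent of the failure probability by a factor of the locality.

## 1 Introduction

Local coordinate-wise linear (LCL) properties [LMS25] describe a code by the small sets of codewords that it must avoid. They cover list decoding and list recovery. With an added constraint on row spans they also cover curve decoding [GGSW26a]. Curve decoding is used to derive proximity gaps (PG), correlated agreement (CA) and mutual correlated agreement (MCA) [GG25], which underlie the soundness of many interactive proofs.

Throughout, $\mathbb F=\mathbb F_q$ and $\Delta$ is relative Hamming distance. A *curve* is a map $\alpha\mapsto\sum_{j=0}^{\ell}u_j\alpha^j$ with $u_j\in\mathbb F^n$.

**Definition 1.1 (Curve decoding [GG25]).** A linear code $C\subset\mathbb F^n$ is *$(\ell,\delta,a,b)$-curve-decodable* if the following holds for every curve $u$ and every $f:\mathbb F\to C$. If $\Delta(u(\alpha),f(\alpha))\le\delta$ for at least $a$ points $\alpha$, then some curve with coefficients in $C$ equals $f$ at $b$ of these points.

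Goyal, Guruswami, Sun and Wootters [GGSW26b] proved LCL equivalence theorems for random Reed–Solomon codes (RRS) and for nested subspace design codes. They also gave the best known curve decoding bounds for random linear codes (RLC) and random LDPC codes. At gap $\eta$ from capacity, their alphabet is exponential in $\ell/\eta$.

**Our Contributions.** We determine the right order of both $\log q$ and $a$ for curve decoding of random linear and LDPC codes. We then improve the above-threshold statements in the two equivalence theorems.

### 1.1 Main Results

**Theorem 1.2 (Curve decoding over optimal alphabets).** *Let $\ell\ge0$ and $b\ge2$ be integers, let $\delta,\eta\in(0,1)$, and let $0<R\le1-\delta-\eta$. Suppose that*
$$b\ge 43\ell/\eta,\qquad a=\lceil 20b/\eta\rceil,\qquad q\ge\max\{a^{1200},\,e^{170/\eta}\}.\tag{1.1}$$
*Then a random linear code of rate $R$ in $\mathbb F_q^n$ is $(\ell,\delta,a,b)$-curve-decodable with probability at least $1-q^{2a^2-\eta n/5}$. For a random LDPC code of rate $R$ and sufficiently large odd sparsity, the same holds with probability $1-o(1)$ as $n\to\infty$.*

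For $\ell\ge1$, the choice $b=\lceil43\ell/\eta\rceil$ gives
$$a=O(\ell/\eta^2),\qquad q=\ell^{O(1)}\,2^{O(1/\eta)}.$$
Smaller values of $b$ follow by monotonicity. This improves both parameters in [GGSW26b, Theorem 1.9(1)]. The alphabet is smaller even for lines, where it drops from $(1/\eta)^{O(1/\eta)}$ to $2^{O(1/\eta)}$. We have not optimized the constants.

Curve decodability is vacuous when $q<a$. Outside that case, the next proposition shows that Theorem 1.2 is tight. Here $h_q$ is the $q$-ary entropy function, set to $1$ beyond $1-1/q$.

**Proposition 1.3 (Optimality).** *Fix $\ell+2\le b\le a\le q$ and $R=1-\delta-\eta>0$, and let $n$ be sufficiently large. If some linear code of rate $R$ in $\mathbb F_q^n$ is $(\ell,\delta,a,b)$-curve-decodable, then*

1. *$R\le1-h_q(\delta)$;*
2. *$a>\delta(b-1)/\eta$, provided $b\ge\ell/\eta$.*

For fixed $\delta$, the first item forces $q\ge2^{\Omega(1/\eta)}$. Together with $q\ge a$, this gives $\log q=\Omega(\log a+1/\eta)$, matching (1.1).

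| Source | $a$ | $\log q$ |
|---|---|---|
| [GG25] | $(\ell/\eta)^{O(\ell)}$ | $(\ell/\eta)^{O(\ell)}$ |
| [GGSW26a] | $O(\ell^2/\eta^3)$ | $O(\ell^2/\eta^4)$ |
| [YZ26a] | $(1/\eta)^{O(\ell/\eta)}$ | $O(\ell\log(1/\eta)/\eta)$ |
| [GGSW26b] | $O(\ell^2/\eta^3)$ | $O((\ell+\log(1/\eta))/\eta)$ |
| **This work** | $O(\ell/\eta^2)$ | $O(\log\ell+1/\eta)$ |
| Any linear code | $\Omega(\ell/\eta^2)$ | $\Omega(\log\ell+1/\eta)$ |

**Table 1.** Curve decoding of random linear codes at fixed radius $\delta=1-R-\eta$, with $b=\Theta(\ell/\eta)$. The first three rows are as reported in [GGSW26b].

Corollary 5.1 gives the consequences for PG, CA and MCA. We do not improve the field size for curve decoding of random Reed–Solomon codes.

**Containment.** Let $\mathcal F$ be a row-span constrained $r$-local family with threshold $R_{\mathcal F}$ (see Section 2.1).

**Theorem 1.4 (All subspace design codes).** *Let $C\subset(\mathbb F^s)^n$ be an additive code of rate $R$, and let $\gamma\ge0$. Suppose that every subspace $D\subset C$ of dimension at most $r$ satisfies*
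$$\frac1n\sum_{i=1}^n\dim\{x\in D:x_i=0\}\le(R+\gamma)\dim D.$$
*If $R>R_{\mathcal F}+(r-1)(\gamma+1/n)+r/(sn)$, then $C$ contains $\mathcal F$.*

Theorem 1.5 of [GGSW26b] has the comparable slack $r\gamma+2r/(sn)$, but it assumes a chain of near-optimal design subcodes of every dimension.

**Theorem 1.5 (Random Reed–Solomon codes).** *Let $C$ be a random Reed–Solomon code of dimension $k=Rn$, with $q>n$. If $R\ge R_{\mathcal F}+\eta$ and $\eta n\ge4r$, then*
$$\mathbb P(C\text{ avoids }\mathcal F)\le r\left(\frac{8r(n-k+r)}{\eta(q-n)}\right)^{\eta n/2}.$$

The bound in [GGSW26b, Theorem 1.2(2)] has exponent $\eta n/(2r)-1$ and an extra factor $q^{2r^2}$. Ours has the same exponent as their below-threshold bound.

### 1.2 Our Techniques

As in [GGSW26b], we record a failure of curve decoding in an $n\times a$ matrix of codewords with row span $U$. Row $i$ agrees with a polynomial on a set $A_i$, which imposes some number $c(A_i)$ of linear constraints. The alphabet size is governed by how many different constraints a row can have.

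The constraint depends only on the flat spanned by $A_i$ in a certain matroid. Naming this flat takes $\ell+1+c(A_i)$ points, and the first $\ell+1$ of them cause the exponential dependence on $\ell$. Our proof has three steps.

**An algebraic count.** Beyond the Johnson threshold there are only $a^{O(t)}$ flats with $c\le t$ (Lemma 3.1). The reason is that the agreeing polynomial is a rational function of $O(t)$ parameters.

**Counting by slack.** Most flats impose more constraints than the union bound needs, and we call the excess their slack. We show that the factor $a^{O(1)}$ is paid only per unit of slack, while each unit of dimension costs a constant factor (Theorem 3.3). This separates $\ell$ from $1/\eta$.

**A tree in place of pruning.** Instead of pruning to one subset of the columns, we cluster the columns at all scales and average the first-moment inequalities of the clusters (Section 4). This gives $a=O(b/\eta)$.

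### 1.3 Related Work

The formulation through row-span constrained profiles is from [GGSW26a]. Counting constraints rather than agreement sets is due to [GG26] for list decoding and to [GGSW26b] for curves. We take the function $c$ and the subtraction of an interpolating curve from the latter. For $\ell=0$ and $b=2$, curve decoding is list decoding, where [GG26] obtains sharp list sizes over alphabets of size $(1/\eta)^{O(1/\eta)}$.

Lemma 3.1 combines Sudan's interpolation [Sud97], Hensel lifting as used for proximity gaps in [BCIKS23], and the zero-pattern argument of [RBG01]. Lemma 3.2 is a fingerprint argument in the style of [KW82], and its bound resembles Karger's count of near-minimum cuts [Kar00]. Our tree is modelled on the principal partitions of a submodular function [Nar91]. It plays the role of the recursive partition in [CZ25]. Proposition 1.3(2) uses the generalized Singleton argument of [ST23].

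Above-threshold containment was proved with chains of subcodes in [GGSW26b] and, for algebraic geometry codes, in [YZ26b]. We use extra constraints and duality instead. Results at capacity for Reed–Solomon codes with arbitrary evaluation points, such as [Jer26], concern fields that grow with $n$.

## 2 Preliminaries

### 2.1 Row-span Constrained Local Properties

An *$r$-local pair* $(\mathbf V,U)$ consists of subspaces $V_1,\dots,V_n$ and $U\ne0$ of $\mathbb F^r$. A code *contains* the pair if some $n\times r$ matrix has its columns in the code, its $i$th row in $V_i$ for all $i$, and row span exactly $U$. For additive codes in $(\mathbb F^s)^n$, all $s$ rows of block $i$ must lie in $V_i$. A code contains a family $\mathcal F$ if it contains one of its pairs.

The *potential* of a subspace $W$ is
$$\phi_{\mathbf V}(W,R)=R\dim W-\frac1n\sum_{i}\operatorname{codim}_W(W\cap V_i).$$
For $W\subsetneq U$, let $R_{\mathbf V}(U,W)$ be the rate at which $U$ and $W$ have equal potential. The *threshold* of a family is
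$$R_{\mathcal F}=\min_{(\mathbf V,U)\in\mathcal F}\ \max_{W\subsetneq U}R_{\mathbf V}(U,W).$$

A random linear code is the image of a uniformly random linear map $\mathbb F^{Rn}\to\mathbb F^n$. Random LDPC codes are drawn from Gallager's ensemble, as in [GGSW26a]. We use only the following fact about these two ensembles.

**Lemma 2.1 ([GGSW26a, Corollary 3.18 and Lemmas 3.22–3.23]).**

1. *A random linear code of rate $R$ contains a given pair $(\mathbf V,U)$ with probability at most $q^{n\phi_{\mathbf V}(U,R)}$.*
2. *Fix $\zeta>0$, $r$, $R$ and $q$. Let $s$ be a sufficiently large odd integer with $(1-R)s\in\mathbb N$, and let $n$ be a large multiple of $s$. For the random LDPC code of sparsity $s$ and rate $R$ there is an event of probability $1-o(1)$, conditioned on which each $r$-local pair is contained with probability at most $q^{n\phi_{\mathbf V}(U,R)+\zeta n}$.*

### 2.2 Curve Decoding

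For $S\subset A\subset\mathbb F$, let $K_A(S)$ be the space of $y\in\mathbb F^A$ that agree on $S$ with a polynomial of degree at most $\ell$. Given a subspace $U\subset\mathbb F^A$, put
$$c(S)=\operatorname{codim}_U\big(U\cap K_A(S)\big).$$
The pair $(A,U)$ is *curve-free* if $c(S)\ge1$ whenever $|S|\ge b$.

A *bad configuration* in $C$ consists of a set $A\subset\mathbb F$ of size $a$, a matrix $M\in\mathbb F^{n\times A}$ with columns in $C$, and sets $A_1,\dots,A_n\subset A$, such that

- $(A,U)$ is curve-free, where $U$ is the row span of $M$;
- the $i$th row of $M$ lies in $K_A(A_i)$ for every $i$;
- $\sum_i|A_i|\ge(1-\delta)an$.

A code that is not curve-decodable has a bad configuration. To see this, let $u,f$ violate Definition 1.1 and let $A$ consist of $a$ close points. Let $M$ have columns $f(\alpha)$, and let $A_i=\{\alpha\in A:f(\alpha)_i=u(\alpha)_i\}$. If $c(S)=0$ with $|S|\ge b$, interpolation gives a curve with coefficients in $C$ through the columns indexed by $S$, which is excluded.

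Let $\mathsf P=K_A(A)$. The function $\operatorname{rk}(S)=\dim(U+\mathsf P)|_S$ is the rank function of a matroid on $A$, and
$$c(S)=\operatorname{rk}(S)-\min\{|S|,\ell+1\}.$$
Write $\operatorname{cl}$ for closure in this matroid. A *flat of $B\subset A$* is a set $F\subset B$ with $\operatorname{cl}(F)\cap B=F$. Sets of size at most $\ell$ are closed. We use three standard consequences.

- The function $c$ is monotone, and $U\cap K_A(\operatorname{cl}S)=U\cap K_A(S)$.
- If $|S|>\ell$, then adding a point outside $\operatorname{cl}S$ raises $c(S)$ by exactly one.
- If $|S\cap T|>\ell$, then
$$c(S\cap T)+c(S\cup T)\le c(S)+c(T).\tag{2.1}$$

### 2.3 Notations and Conventions

In Sections 3 and 4 we assume (1.1), fix a curve-free pair $(A,U)$ with $|A|=a$, and put $\beta=4b$. Since $a\le21b/\eta$, we have
$$b>\ell,\qquad b^2>2\ell a,\qquad \beta\le\eta a/5,\qquad \ell/\beta\le\eta/5.\tag{2.2}$$

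## 3 Counting Flats

### 3.1 Flats of Small Codimension

**Lemma 3.1.** *For every $B\subset A$ and real $t\ge0$, at most $a^{16t}$ flats $F$ of $B$ satisfy $|F|\ge b$ and $c(F)\le t$.*

*Proof.* By curve-freeness there are no such flats if $t<1$, so assume that $t\ge1$ is an integer. If $\ell=0$, each flat is spanned by $t+1$ points and we are done. Let $\ell\ge1$ and extend scalars to $\overline{\mathbb F}$, which changes no ranks.

*Reduction to $t+1$ parameters.* Let $W=(U+\mathsf P)|_B$, and regard $\mathsf P$ as a subspace of $W$. For $S\subset B$ with $|S|>\ell$, let $W_S$ consist of the vectors in $W$ that vanish on $S$. It embeds in $W/\mathsf P$ with codimension $c(S)$.

Put $t'=\min\{c(B),t+1\}$. Choose $\mathsf P\subset L\subset W$ so that $L/\mathsf P$ has dimension $t'$ and is in general position with respect to the images of all the $W_S$. Then
$$\dim(L\cap W_S)=\max\{0,t'-c(S)\}.$$
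If $F$ is one of our flats and $\alpha\in B\setminus F$, then $c(F\cup\{\alpha\})=c(F)+1\le t'$. So $L\cap W_{F\cup\{\alpha\}}$ is a proper subspace of $L\cap W_F$. Since the field is infinite, some vector of $L$ has zero set exactly $F$.

Hence there are fixed $y_1,\dots,y_{t+1}\in W$ such that each of our flats has the form
$$F=\{\alpha\in B:y_z(\alpha)=p(\alpha)\},\qquad y_z=\sum_jz_jy_j,\quad z\in\overline{\mathbb F}^{\,t+1},\quad\deg p\le\ell.$$
Choose one pair $(z,p)$ for each flat.

*Interpolation.* List the monomials $T^iY^j$ as $m_1,m_2,\dots$ in order of weighted degree $i+\ell j$. At least $b^2/(2\ell)>a$ of them have weighted degree below $b$.

Given $z$, let $k$ be least such that $m_1,\dots,m_k$ are linearly dependent on the points $(\alpha,y_z(\alpha))$, $\alpha\in B$. Then $2\le k\le a+1$. The dependency is a polynomial $Q_z(T,Y)$ of least possible weighted degree that vanishes at these points.

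The polynomial $Q_z(T,p(T))$ has degree below $b$ and at least $b$ roots, so $Y-p$ divides $Q_z$. If $(Y-p)^2$ divided $Q_z$, then $Q_z/(Y-p)$ would still vanish at all the points, contradicting minimality. Therefore $\partial_YQ_z(T,p(T))\ne0$.

Now fix $k$, at the cost of a factor $a$, and consider only the chosen pairs with this value. Let $N(z)$ be the $|B|\times k$ matrix with entries $m_j(\alpha,y_z(\alpha))$. Choose a $(k-1)\times|B|$ matrix $\Omega$ such that $\Omega N(z)$ has rank $k-1$ for each of the finitely many chosen $z$.

Append the row $(m_1,\dots,m_k)$ to $\Omega N(z)$, and let $Q(z;T,Y)$ be the determinant. Its total degree in $(z,Y)$ is at most $k(b-1)\le a^2$. At each chosen $z$ it is a nonzero multiple of $Q_z$, by Cramer's rule.

*Lifting.* Choose $\theta\in\overline{\mathbb F}$ with $\partial_YQ(z;\theta,p(\theta))\ne0$ for all these pairs. Write
$$p(\theta+X)=\xi+\sum_{j=1}^{\ell}p_jX^j,\qquad Q(z;\theta+X,\xi+Y)=\sum_{i,e}g_{ie}(z,\xi)X^iY^e.$$
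Each $g_{ie}$ has degree at most $a^2$, and $H=g_{01}$ is nonzero at each of our points $(z,\xi)$. Put $G_j=H^{2j-1}p_j$. Comparing coefficients of $X^j$ in $Q(z;\theta+X,p(\theta+X))=0$ gives
$$G_j=-\sum_{2i+e\ge2}g_{ie}H^{2i+e-2}\sum_{\substack{j_1+\dots+j_e=j-i\\ j_1,\dots,j_e\ge1}}G_{j_1}\cdots G_{j_e}.$$
All indices on the right are smaller than $j$. By induction, $G_j$ is the value at $(z,\xi)$ of a fixed polynomial of degree at most $(2j-1)a^2$.

It follows that $H^{2\ell-1}\cdot(y_z(\alpha)-p(\alpha))$ is the value at $(z,\xi)$ of a fixed polynomial $\Phi_\alpha$ of degree at most $2\ell a^2\le a^3$. At the point belonging to the flat $F$, the polynomial $\Phi_\alpha$ vanishes exactly when $\alpha\in F$.

*Zero patterns.* The product $\prod_{\alpha\in B\setminus F}\Phi_\alpha$ is nonzero at the point belonging to $F'$ if and only if $F'\subset F$. By triangularity these products are linearly independent. They have degree at most $a^4$ in $t+2$ variables. Allowing for the choice of $k$, the number of flats is at most
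$$a(a^4+1)^{t+2}\le a^{5t+11}\le a^{16t}.\qquad\square$$

### 3.2 Flats Containing a Given Set

Once $\ell+1$ points of a flat are known, no algebra is needed.

**Lemma 3.2.** *Let $J,Z\subset B\subset A$ with $|J|>\ell$, and let $h>0$ and $s\ge0$. At most $e^{2|Z|/h}a^{\lfloor2s\rfloor}$ flats $F\supset J$ of $B$ satisfy*
$$|(F\setminus S)\cap Z|\ge h\big(c(F)-c(S)-s\big)\qquad\text{for all }J\subset S\subset F.$$

*Proof.* Put $m=\lfloor2s\rfloor$. For such a flat let $j=\max\{0,c(F)-c(J)-m\}$. Choose $j$ points of $F\cap Z$ in order, each outside the closure of $J$ and the earlier points. When $i\ge1$ choices remain, the hypothesis gives at least $h(i+m-s)\ge hi/2$ options. So $F$ yields at least $(h/2)^jj!$ sequences.

Each sequence arises from at most $a^m$ flats with this value of $j$. Indeed, $F$ is spanned by $J$, the sequence, and $m$ further points, with repetition allowed. The number of flats is therefore at most
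$$a^m\sum_{j\ge0}\frac{|Z|^j}{(h/2)^jj!}=e^{2|Z|/h}a^m.\qquad\square$$

### 3.3 Flats of Small Slack

**Theorem 3.3.** *Let $Z\subset A$ and $h>0$, and put $\mu=|Z|/h$. Suppose that the slack*
$$\sigma(S)=c(S)+\frac{\beta-|S|}{h}$$
*is nonnegative for every $S\subset Z$. Then for every $s\ge0$, at most $e^{29\mu}a^{280s}$ flats $F$ of $Z$ satisfy $|F|\ge b$ and $\sigma(F)\le s$.*

*Proof.* We may assume $s>0$, since the case $s=0$ follows by taking a limit. All flats below are flats of $Z$. Put $\tau=\max\{2b,h/4\}$. We begin with three facts.

**(i)** If $|S\cap T|>\ell$, then $\sigma(S\cap T)$ and $\sigma(S\cup T)$ are each at most $\sigma(S)+\sigma(T)$. This follows from (2.1) and $\sigma\ge0$. In particular, an intersection of $w$ sets of slack at most $s$ has slack at most $ws$, provided it has more than $\ell$ points.

**(ii)** A set with more than $\ell$ points lies in at most $\Lambda(s)=e^{2\mu}a^{2s}$ flats of slack at most $s$. Indeed, for $S\subset F$ we have $|F\setminus S|/h=c(F)-c(S)-\sigma(F)+\sigma(S)$, so Lemma 3.2 applies.

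**(iii)** At most $a^{32s}$ flats of slack at most $s$ satisfy $b\le|F|\le2\tau$. If $|F|\le\beta$, then $c(F)\le\sigma(F)$. If $|F|\le h/2$, then $c(F)\le\sigma(F)+1/2\le\sigma(F)+c(F)/2$, since $c(F)\ge1$. In both cases $c(F)\le2s$, and Lemma 3.1 applies.

**Step 1: flats that nearly contain a given set.** Fix $X\subset Z$ with $|X|\ge2b$. Let $N$ be the number of flats with
$$\sigma(F)\le s,\qquad|X\setminus F|\le2hs,\qquad b\le|F|\le2|X|.$$
We claim that $N\le e^{2\mu}a^{274s}$.

If $|X|<4hs$, then $c(F)\le\sigma(F)+|F|/h\le9s$, and Lemma 3.1 suffices. Otherwise let $w=\lfloor|X|/(4hs)\rfloor\ge1$, so that $|X|\le8hsw$. The intersection $J$ of any $w$ of these flats has at least $|X|/2\ge b$ points. By (i),
$$c(J)\le ws+2|X|/h\le17ws.$$
Count $w$-tuples of flats by their intersection. Lemma 3.1 and (ii) give $N^w\le a^{272ws}\Lambda(s)^w$, which proves the claim.

**Step 2: flats that meet a given flat in few points.** Fix a flat $F_0$ of slack at most $s$. We claim that at most $\Gamma(s)=2e^{4\mu}a^{278s}$ flats satisfy
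$$\sigma(F)\le s,\qquad|F|\ge\tau,\qquad\ell<|F\cap F_0|<\tau.$$

Fact (iii) handles those with $|F|\le2\tau$. For the others, let $F^*=\operatorname{cl}(F\cup F_0)\cap Z$. By (i),
$$0\le\sigma(F^*)=\sigma(F\cup F_0)-\frac{|F^*\setminus(F\cup F_0)|}{h}\le2s-\frac{|F^*\setminus(F\cup F_0)|}{h}.$$
So $\sigma(F^*)\le2s$, and by (ii) there are at most $\Lambda(2s)$ choices for $F^*$.

The same display shows that $X=F^*\setminus F_0$ satisfies $|X\setminus F|\le2hs$. Also $|X|\ge|F\setminus F_0|\ge|F|/2\ge2b$. Step 1 therefore leaves at most $e^{2\mu}a^{274s}$ choices of $F$ for each $F^*$. This proves the claim.

**Step 3: doubling.** Let $T_w$ be the number of $w$-tuples of flats of slack at most $s$ whose intersection has at least $\tau$ points. By (ii), $T_w\le2^a\Lambda(s)^w$.

Suppose $T_w>0$, and let $J,J'$ be the intersections of two independent uniformly random such tuples. By Cauchy–Schwarz and (2.2),
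$$\mathbb E|J\cap J'|=\sum_{\alpha\in Z}\mathbb P(\alpha\in J)^2\ge\frac{\tau^2}{|Z|}\ge2\ell.$$
Hence $|J\cap J'|>\ell$ with probability at least $\varepsilon=\tau^2/(2|Z|^2)$. Note that $\varepsilon\ge1/(32\mu^2)$.

The pairs of tuples with $|J\cap J'|\ge\tau$ are counted by $T_{2w}$. Consider those with $\ell<|J\cap J'|<\tau$, and fix the first tuple. Both $J$ and $J'$ have slack at most $ws$, so Step 2 leaves at most $\Gamma(ws)\le\Gamma(s)^w$ choices for $J'$. By (ii), each comes from at most $\Lambda(s)^w$ tuples. With $K=\Gamma(s)\Lambda(s)=2e^{6\mu}a^{280s}$, we obtain
$$\varepsilon T_w^2\le T_{2w}+T_wK^w.$$

If $\varepsilon T_w/2\ge(2K)^w$, this gives $T_{2w}\ge\varepsilon T_w^2/2$, and so $\varepsilon T_{2w}/2\ge(2K)^{2w}$. If that inequality held for $w=1$, it would hold for all powers of two, contradicting $T_w\le2^aK^w$. Thus
$$T_1\le4K/\varepsilon\le256\mu^2e^{6\mu}a^{280s}.$$
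Add the flats with $b\le|F|<\tau$ using (iii). Since $1+256\mu^2\le e^{23\mu}$, the theorem follows. $\square$

## 4 Clustering the Curve Decoding Profile Family

### 4.1 The Cluster Tree

**Proposition 4.1.** *There is a rooted tree with at most $a$ nodes, in which each node $v$ carries a set $Z_v\subset A$ and a price $h_v\in(0,a]$, with the following properties. The sets $Z_v$, some possibly empty, partition $A$. Prices do not increase towards the root. Let the cluster $B_v$ be the union of the $Z_u$ over $v$ and its descendants. Then $|B_v|\ge\beta$ and*
$$\beta+h_vc(B_v)=|Z_v|+\sum_{u\text{ child of }v}\big(\beta+h_vc(B_u)\big).\tag{4.1}$$
*Moreover, for every $S\subset B_v$ and every set $\mathcal K$ of children $u$ of $v$ with $|S\cap B_u|>\ell$,*
$$\beta+h_vc(S)\ge|S\cap Z_v|+\sum_{u\in\mathcal K}\big(\beta+h_vc(S\cap B_u)\big).\tag{4.2}$$

*Proof.* We maintain a family of disjoint clusters and call the remaining points free. A *move* merges a set $Z$ of free points and a set $\mathcal K$ of clusters into their union $B$. Its *gain* at price $h$ is
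$$|Z|+\sum_{B'\in\mathcal K}\big(\beta+hc(B')\big)-\big(\beta+hc(B)\big).$$
A move is trivial if $Z=\emptyset$ and $|\mathcal K|=1$. We keep the invariant that no move has positive gain at the current price. Initially there are no clusters and $h=a$, and the invariant holds by curve-freeness.

Suppose that $A$ is not yet a cluster. Then merging everything is a nontrivial move with positive gain at price $0$. Lower the price to the largest value at which some nontrivial move has nonnegative gain. This price is positive. By continuity the invariant still holds there, so the move has gain exactly zero.

Perform this move and record it as a node $v$, whose children are the merged clusters. This gives (4.1). The invariant survives, because a move that uses $B_v$ has the same gain as the old move that uses its constituents.

A move of gain zero with $\mathcal K=\emptyset$ has $|Z|\ge\beta$, so all clusters have size at least $\beta$. Each step reduces the total number of clusters and free points, so there are at most $a$ steps.

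For (4.2), let $B'=(S\cap Z_v)\cup\bigcup_{u\in\mathcal K}B_u$. Add the sets $B_u$ to $S\cap B'$ one at a time and apply (2.1). This gives
$$c(B')\le c(S)+\sum_{u\in\mathcal K}\big(c(B_u)-c(S\cap B_u)\big).$$
Just before $v$ was created, the move $(S\cap Z_v,\mathcal K)$ had gain at most zero at price $h_v$. Combining the two inequalities gives (4.2). $\square$

Write $v\preceq w$ if $v$ is $w$ or a descendant of $w$. Let $\lambda_w=h_w-h_{\operatorname{parent}(w)}\ge0$, with $\lambda_w=h_w$ at the root. Then
$$\sum_{w\succeq v}\lambda_w=h_v.\tag{4.3}$$

### 4.2 Scores

Let $S\subset A$. Call a node $v$ *active* for $S$ if $|S\cap B_v|\ge2b$. For active $v$, put $\gamma_v(S)=c(S\cap B_v)$ and define the slack $\sigma_v(S)$ by
$$h_v\sigma_v(S)=\beta+h_v\gamma_v(S)-|S\cap Z_v|-\sum_{u\text{ active child of }v}\big(\beta+h_v\gamma_u(S)\big).$$
For inactive $v$, put $\gamma_v(S)=\sigma_v(S)=0$. All slacks are nonnegative by (4.2). The *score* of $S$ at $w$ is
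$$g_w(S)=\gamma_w(S)-\frac12\sum_{v\preceq w}\sigma_v(S).$$
It depends only on $S\cap B_w$, and it is zero if $w$ is inactive.

**Lemma 4.2.** *We have $\sum_w\lambda_wc(B_w)=a-\beta$. For every $S\subset A$,*
$$\sum_w\lambda_wg_w(S)\ge|S|-\beta-\ell a/\beta.$$

*Proof.* If the root is inactive, then all scores vanish and $|S|<\beta$, so the inequality holds. Otherwise the active nodes form a subtree containing the root. Let $k_v$ be the number of active children of $v$, so that $\sum_{v\text{ active}}(k_v-1)=-1$. Summation by parts gives
$$\sum_w\lambda_w\gamma_w=\sum_vh_v\Big(\gamma_v-\sum_{u\text{ child of }v}\gamma_u\Big)=\sum_{v\text{ active}}\big(|S\cap Z_v|+h_v\sigma_v\big)-\beta.$$
For $S=A$, all nodes are active and all slacks vanish by (4.1). This proves the first claim. In general, (4.3) gives
$$\sum_w\lambda_wg_w(S)=\sum_{v\text{ active}}\Big(|S\cap Z_v|+\frac12h_v\sigma_v\Big)-\beta.$$

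The points of $S$ not counted here lie in the clusters $B_u$ of inactive children $u$ of active nodes. These clusters are disjoint, so there are at most $a/\beta$ of them. Those with $|S\cap B_u|\le\ell$ hold at most $\ell a/\beta$ points of $S$ in total.

Suppose an active node $v$ has $k$ inactive children with $|S\cap B_u|>\ell$. Including them in (4.2) along with the active children shows that $h_v\sigma_v\ge\beta k$. They hold at most $2bk=\beta k/2\le h_v\sigma_v/2$ points of $S$. The inequality follows. $\square$

### 4.3 Slack-Sensitive Counting

Let $\mathcal S_w$ consist of $\emptyset$ and the flats of $B_w$ of size at least $2b$. Put
$$E_w=\sum_{v\preceq w}\Big(\frac{33|Z_v|}{h_v}+\frac1a\Big).$$
There are at most $a$ nodes and $h_v\le a$, so (4.3) gives
$$\sum_w\lambda_wE_w\le34a.\tag{4.4}$$

**Lemma 4.3.** *For every node $w$,*
$$\sum_{S\in\mathcal S_w}q^{\,g_w(S)-c(S)}\le e^{E_w}.$$

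*Proof.* For $S\in\mathcal S_w$ we have $c(S)=\gamma_w(S)$, so the summand is $\prod_{v\preceq w}q^{-\sigma_v(S)/2}$.

For a child $u$ of $w$, define the *trace* $S_u\in\mathcal S_u$ to be $S\cap B_u$ if $u$ is active, and $\emptyset$ otherwise. The traces determine $\sigma_v(S)$ for all $v\prec w$. Write $Z=Z_w$, $h=h_w$ and $\mu=|Z|/h$. By induction up the tree, it suffices to fix the traces and prove
$$\sum_Sq^{-\sigma_w(S)/2}\le e^{33\mu+1/a},\tag{4.5}$$
where $S$ ranges over the members of $\mathcal S_w$ with those traces.

**Case 1: some trace is nonempty.** Let $J=\bigcup_uS_u$. Every $S'$ with $J\subset S'\subset S$ has the same active children as $S$ and the same intersections with their clusters. Hence
$$0\le\sigma_w(S')=\sigma_w(S)-c(S)+c(S')+\frac{|(S\setminus S')\cap Z|}{h}.$$
By Lemma 3.2, at most $e^{2\mu}a^m$ of the sets $S$ have $\lfloor2\sigma_w(S)\rfloor=m$. Since $q^{1/4}\ge a^{300}$, the sum is at most
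$$e^{2\mu}\sum_{m\ge0}(aq^{-1/4})^m\le e^{2\mu}(1+1/a).$$

**Case 2: all traces are empty.** The empty set contributes $1$. Every other $S$ has
$$\sigma_w(S)=c(S)+\frac{\beta-|S\cap Z|}{h}.$$
By (4.2) with $\mathcal K=\emptyset$, the pair $Z,h$ satisfies the hypothesis of Theorem 3.3. Let $N(s)$ count the nonempty $S$ with $\sigma_w(S)\le s$.

If $|S\cap Z|\le\beta$, then $c(S)\le s$, and Lemma 3.1 applies. Otherwise $S\cap Z$ is a flat of $Z$ of size at least $b$. In the notation of Theorem 3.3,
$$\sigma(S\cap Z)+\big(c(S)-c(S\cap Z)\big)=\sigma_w(S)\le s.$$
So $S\cap Z$ has slack at most $s$, and $S$ is spanned by it and $\lfloor s\rfloor$ further points. Altogether,
$$N(s)\le a^{16s}+e^{29\mu}a^{281s}\le2e^{29\mu}q^{s/4}.$$

If $s_0\ge0$ is a lower bound on these slacks, the nonempty sets contribute
$$\int_{s_0}^\infty N(s)\,q^{-s/2}\,\frac{\ln q}{2}\,ds\le4e^{29\mu}q^{-s_0/4}.$$
If $\mu\ge1/2$, take $s_0=0$ and use $1+4e^{29\mu}\le e^{33\mu}$. If $\mu<1/2$, then $\sigma_w(S)\ge c(S)-\mu\ge1/2$ by curve-freeness. The total is then at most $1+4e^{15}a^{-150}\le1+1/a$. This proves (4.5). $\square$

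## 5 Alphabet-Size Bounds and Applications

### 5.1 Random Linear and LDPC Codes

*Proof of Theorem 1.2.* We show that, with the stated probability, $C$ has no bad configuration. Fix a tree from Proposition 4.1 for each curve-free pair $(A,U)$. Consider one such pair and one node $w$.

Fix $\ell+1$ points of $B_w$, and let $p_y$ be the polynomial that interpolates $y\in\mathbb F^A$ on them. Let $\psi(y)$ equal $y-p_y$ on $B_w$ and $0$ elsewhere. This map is linear with kernel $K_A(B_w)$. So $\psi(U)$ has dimension $c(B_w)\ge1$. For $S\subset B_w$, the subspace $\psi(U\cap K_A(S))$ has codimension $c(S)$ in $\psi(U)$.

To a sequence $(S_1,\dots,S_n)\in\mathcal S_w^n$, associate the $a$-local pair with row span $\psi(U)$ and $V_i=\psi(U\cap K_A(S_i))$. Call the sequence *heavy* if
$$\frac1n\sum_ig_w(S_i)\ge R\,c(B_w)+\frac{E_w}{\ln q}+\frac\eta5.$$
By Lemma 2.1, a random linear code contains the pair of a given heavy sequence with probability at most
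$$q^{Rn\,c(B_w)-\sum_ic(S_i)}\le q^{-\eta n/5}\,e^{-nE_w}\prod_iq^{\,g_w(S_i)-c(S_i)}.$$
By Lemma 4.3, these bounds sum to at most $q^{-\eta n/5}$ over all heavy sequences.

There are at most $q^a\cdot q^{a^2}\cdot a\le q^{2a^2}$ triples $(A,U,w)$. So with probability at least $1-q^{2a^2-\eta n/5}$, the code contains no pair that comes from a heavy sequence. For LDPC codes, apply Lemma 2.1(2) with $r=a$ and $\zeta=\eta/10$. The same conclusion then holds with probability at least $1-o(1)-q^{2a^2-\eta n/10}$.

Assume this conclusion, and suppose that $(A,M,(A_i)_i)$ is a bad configuration with row span $U$. Replacing each $A_i$ by its closure leaves it a bad configuration, so assume that the $A_i$ are flats of $A$.

Fix a node $w$. Let $S_i=A_i\cap B_w$ if this set has at least $2b$ points, and let $S_i=\emptyset$ otherwise. Then $S_i\in\mathcal S_w$ and $g_w(S_i)=g_w(A_i)$. Applying $\psi$ to the rows of $M$ gives a matrix whose columns are linear combinations of codewords. This matrix witnesses the pair associated with $(S_i)_i$. So the sequence is not heavy:
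$$\frac1n\sum_ig_w(A_i)<R\,c(B_w)+\frac{E_w}{\ln q}+\frac\eta5.$$

Multiply by $\lambda_w$ and sum over $w$. Use Lemma 4.2, inequality (4.4), and $\sum_w\lambda_w\le\sum_w\lambda_wc(B_w)\le a$. This gives
$$(1-\delta)a-\beta-\frac{\ell a}{\beta}\le Ra+\frac{34a}{\ln q}+\frac{\eta a}{5}.$$
By (2.2) and $\ln q\ge170/\eta$, it follows that $1-\delta-R\le4\eta/5$. This contradicts $R\le1-\delta-\eta$. $\square$

### 5.2 Proximity Gaps and Correlated Agreement

We use the definitions of PG, CA and MCA in [GGSW26a], together with Corollary 2.11 of that paper. It concerns a code that is $(\ell,\delta,a,b)$-curve-decodable and has list size at most $L$ at radius $\delta(1+\ell/(b-\ell))$. Such a code has $(\ell,\delta,(\ell mL+a)/q,1/m)$ CA and PG for every $m>1$. It also has $(\ell,\delta,(\ell nL+a)/q)$ MCA.

**Corollary 5.1.** *There is an absolute constant $c_0$ such that the following holds. Let $\ell\ge1$, $R\le1-\delta-\eta$ and $q\ge(\ell\,2^{1/\eta})^{c_0}$. With probability $1-o(1)$, both ensembles of Theorem 1.2 have*

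1. *$(\ell,\delta,\varepsilon,1/m)$ CA and PG for every $m>1$, with $\varepsilon q=O(\ell m/\eta+\ell/\eta^2)$;*
2. *$(\ell,\delta,\varepsilon)$ MCA, with $\varepsilon q=O(\ell n/\eta+\ell/\eta^2)$.*

*Proof.* Apply Theorem 1.2 with $b=\lceil43\ell/\eta\rceil$. Then $\delta(1+\ell/(b-\ell))\le\delta+\eta/2$.

For the list size, apply the proof of Theorem 1.2 again with degree $0$, $b=2$, radius $\delta+\eta/2$ and gap $\eta/2$. Any $\lceil80/\eta\rceil$ distinct codewords in one ball of this radius would form a bad configuration. So we may take $L\le80/\eta$. $\square$

### 5.3 Lower Bounds

*Proof of Proposition 1.3.* First, no ball of radius $\delta$ contains more than $2^q$ codewords. Suppose that the ball around $y$ does, and take the constant curve $u=y$. Choose the values $f(\alpha)$ in this ball one at a time, avoiding every curve through $\ell+1$ earlier points. This excludes at most $2^q$ values at each step. All $q\ge a$ points are then close, but no curve fits $\ell+2$ of them, a contradiction.

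If $R>1-h_q(\delta)$, the average ball contains exponentially many codewords. This proves the first item.

For the second, let $L=\lceil\delta/\eta\rceil$, so that $L<(1-R)/\eta$. Choose $L$ distinct codewords that vanish on the first $Rn-\lceil\log_qL\rceil$ coordinates. Let $y$ vanish there too, and let it copy each of these codewords on an equal share of the other coordinates. Each codeword agrees with $y$ in at least $Rn+(1-R)n/L-O(1)\ge(1-\delta)n$ places. By the first paragraph, some other codeword is not $\delta$-close to $y$.

Suppose $a\le L(b-1)$, and again take $u=y$. Let $f$ take the $L$ close values on $a$ points, each at most $b-1$ times, and the far value elsewhere. A constant curve fits at most $b-1$ close points. A nonconstant curve takes each value at most $\ell$ times, so it fits at most $L\ell<b$ of them. This contradiction shows that $a>L(b-1)$. $\square$

## 6 Containment Without Nesting

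Fix a pair $(\mathbf V,U)\in\mathcal F$ that attains $R_{\mathcal F}$. After replacing $V_i$ by $V_i\cap U$ and choosing a basis, we may assume $U=\mathbb F^d$ with $d\le r$.

### 6.1 Subspace Design Codes

*Proof of Theorem 1.4.* Let $X(W)$ be the space of matrices that have columns in $C$ and all rows of block $i$ in $W\cap V_i$. Put
$$\kappa=\min\{n,\lfloor(R+\gamma)n\rfloor+1\},\qquad\Psi(W')=n\,\phi_{\mathbf V}(W',\kappa/n)\in\mathbb Z.$$
We claim that, for every profile $\mathbf V$,
$$\dim X(W)\le s\max_{W'\subset W}\Psi(W').\tag{6.1}$$
We induct on the maximum, which is a nonnegative integer.

Suppose the maximum is $0$ and some nonzero matrix in $X(W)$ has row span $W'$. Its columns span a subspace $D\subset C$ with $\dim D=\dim W'$, and
$$\sum_i\dim\{x\in D:x_i=0\}\ge\sum_i\operatorname{codim}_{W'}(W'\cap V_i)\ge\kappa\dim D.$$
If $\kappa=n$, this forces $D=0$. Otherwise it violates the design property. So $X(W)=0$.

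Now suppose the maximum is positive. Since $\Psi$ is supermodular, its maximizers are closed under intersection. Let $W_0$ be the smallest one. As $\Psi(W_0)>0$ and $\kappa\le n$, some $i$ has $W_0\cap V_i\ne0$. Replace $V_i$ by a hyperplane of $V_i$ that does not contain $W_0\cap V_i$.

This lowers $\Psi$ by one at every maximizer and raises it nowhere. It lowers $\dim X(W)$ by at most $s$. This proves (6.1).

Counting constraints gives $\dim X(U)\ge sn\,\phi_{\mathbf V}(U,R)$. Every $W'\subsetneq U$ satisfies $\phi_{\mathbf V}(W',R)\le\phi_{\mathbf V}(U,R)-(R-R_{\mathcal F})$. So for each hyperplane $W$ of $U$, inequality (6.1) yields
$$\dim X(W)\le sn\Big(\phi_{\mathbf V}(U,R)-(R-R_{\mathcal F})+(r-1)(\gamma+1/n)\Big)<\dim X(U)-r.$$
There are fewer than $q^r$ hyperplanes, so the spaces $X(W)$ do not cover $X(U)$. Any uncovered matrix has row span $U$. $\square$

### 6.2 Random Reed–Solomon Codes

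We use the non-containment bound of [GGSW26b, Theorem 3.1] in the following form. Let $0<\eta'\le1$, $d\le\eta'n/2$, $1\le k'\le n$ and $q>\max\{n,d(k'-1)\}$. Suppose that $\phi_{\mathbf V'}(Y,k'/n)\le-\eta'\dim Y$ for all nonzero $Y\subset\mathbb F^d$. Then a nonzero matrix with $i$th row in $V'_i$ and columns in a random Reed–Solomon code of dimension $k'$ exists with probability at most
$$d\left(\frac{2ed(k'-1)}{\eta'(q-n)}\right)^{\eta'n-d}.\tag{6.2}$$

*Proof of Theorem 1.5.* We may assume that the base of the claimed bound is less than $1$. Let $\alpha_1,\dots,\alpha_n$ be the evaluation points, and consider the evaluation map
$$\mathbb F[X]_{<k-d}^{\,d}\longrightarrow\bigoplus_i\mathbb F^d/V_i.$$
If it is surjective, we can add terms of lower degree to $(X^{k-1},\dots,X^{k-d})$ so that its value at each $\alpha_i$ lies in $V_i$. The resulting $d$ polynomials are linearly independent, so their evaluations witness $(\mathbf V,U)$.

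If it is not surjective, some nonzero matrix has $i$th row in $V_i^\perp$ and columns orthogonal to the Reed–Solomon code of dimension $k-d$. After the rows are rescaled, these columns lie in the Reed–Solomon code of dimension $k'=n-k+d$ on the same points.

For nonzero $Y\subset\mathbb F^d$ we have $\dim(Y\cap V_i^\perp)=d-\dim(Y^\perp+V_i)$. Averaging over $i$ gives
$$\frac1n\sum_i\dim(Y\cap V_i^\perp)=R_{\mathbf V}(U,Y^\perp)\dim Y\le(R-\eta)\dim Y.$$
Therefore
$$\phi_{\mathbf V^\perp}(Y,k'/n)\le-(\eta-d/n)\dim Y\le-\tfrac34\eta\dim Y.$$
Apply (6.2) with $\eta'=3\eta/4$. Since $\eta'n-d\ge\eta n/2$ and $8e/3<8$, the theorem follows. $\square$
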